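\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}

\title{Non-projective Lagrangian fibrations and their spectral covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $X$ be a non-projective hyper-K\"ahler manifold with a Lagrangian fibration over $\mathbb P^g$.
We show that the irreducible coherent sheaves on $X$, taken modulo torsion, are in bijection with the algebraic Lagrangian multisections of the dual abelian scheme.
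No assumption is made on the deformation type or on the singular fibers.

For twists of Beauville-Mukai systems with integral curves, and of Hilbert schemes of elliptic K3 surfaces, we prove Donagi-Pantev duality without torsion hypotheses.
It embeds the vector bundles on $X$ into the Cohen-Macaulay twisted sheaves with Lagrangian support on a projective variety.
As an application, this variety is determined up to birational equivalence by the derived category of $X$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Spectral covers}
A vector bundle on a complex torus is homogeneous if it is an iterated extension of degree zero line bundles.
Suppose a bundle on a torus fibration is homogeneous on the general fiber.
These line bundles then sweep out a multisection of the dual fibration, called the spectral cover.
This is how bundles on elliptic fibrations are studied, both in the projective case \cite{fmw} and on non-K\"ahler surfaces \cite{bm}.

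Now let $\pi:X\to B=\mathbb P^g$ be a Lagrangian fibration of a hyper-K\"ahler manifold, by which we mean a compact irreducible holomorphic symplectic manifold.
A very general deformation of $\pi$ is not projective, so the usual algebraic supply of sheaves is missing.
\begin{question}
What are the coherent sheaves on a non-projective Lagrangian fibration?
\end{question}

\subsection{Sheaves versus Lagrangians}
Let $B^\circ\subset B$ be a dense Zariski open set over which $\pi$ is smooth.
Put $P=\operatorname{Pic}^0(X^\circ/B^\circ)$.
This is an algebraic abelian scheme even when $X$ is not projective, and it has a natural symplectic form (\S\ref{s:dual}).
A \emph{multisection} of $P$ is an irreducible closed algebraic subvariety that is dominant and generically finite over $B^\circ$.

Call a nonzero torsion-free sheaf on $X$ \emph{irreducible} if all its nonzero subsheaves have full rank.
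Call two sheaves \emph{generically isomorphic} if they are linked by a chain of morphisms with torsion kernels and cokernels.
Modulo torsion, every coherent sheaf is a finite iterated extension of irreducible ones.
Our main result classifies them.

\begin{theorem}\label{thm:main}
Let $X$ be a non-projective hyper-K\"ahler manifold, and let $\pi:X\to\mathbb P^g$ be a Lagrangian fibration.
\begin{enumerate}
\item Every coherent sheaf $F$ on $X$ restricts to a homogeneous bundle on the general fiber.
Its spectral cover $\Sigma(F)\subset P$ is a finite union of Lagrangian multisections.
\item The assignment $F\mapsto\Sigma(F)$ gives a bijection
\[
\left\{\begin{array}{c}\text{irreducible sheaves on $X$,}\\ \text{up to generic isomorphism}\end{array}\right\}
\longleftrightarrow
\left\{\begin{array}{c}\text{Lagrangian}\\ \text{multisections of $P$}\end{array}\right\}.
\]
\end{enumerate}
\end{theorem}

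For $g=1$ every multisection is Lagrangian, and the statement is of the kind found in \cite{bm,dp}.
For $g\ge2$ the Lagrangian condition is a genuine constraint.
Subvarieties of non-projective hyper-K\"ahler manifolds were studied by Campana, Oguiso, and Peternell \cite{cop}.
For their structure sheaves, part (1) says that no proper subvariety of $X$ dominates the base.

Kapustin and Witten \cite{kw} predicted, for Hitchin systems, that duality exchanges hyperholomorphic bundles and complex Lagrangians.
In the compact setting, Bottini \cite{bottini} and Hartlieb and Shah \cite{hs2} produced projectively hyperholomorphic bundles by applying Fourier-Mukai transforms to special Lagrangians.
Theorem \ref{thm:main} shows that on a non-projective fibration this correspondence accounts for all sheaves and all Lagrangian multisections, with no condition on connections or Chern classes.

For the proof, we write $X$ as a Tate-Shafarevich twist of a projective fibration $M$.
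Duality trades the twist for a gerbe on $M$, which has infinite order because $X$ is not projective.
A Hodge-theoretic argument shows that sheaves twisted by such a gerbe are supported exactly on the isotropic subvarieties.

\subsection{Torsors versus gerbes}\label{s:intro3}
More is true when the Poincar\'e bundle extends to the kernel of an equivalence.
Let $M\to B$ be one of the two fibrations compared by Bai in \cite{bai26}:
\begin{itemize}
\item[(a)] the Beauville-Mukai system $M_S(0,H,1-g)\to|H|$, where $(S,H)$ is a polarized K3 surface of genus $g$ and all curves in $|H|$ are integral;
\item[(b)] the fibration $S_0^{[g]}\to\mathbb P^g$, where $S_0$ is an elliptic K3 surface with a section and integral fibers.
\end{itemize}
The kernel is due to Arinkin \cite{arinkin} in case (a) and to Bai \cite{bai25} in case (b).

Let $\Sha$ be the analytic Tate-Shafarevich group, and let $\Sha^0$ be the image in it of $H^1(B,\Omega_B)=\mathbb C$.
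Write $\Sha^\tau$ for the subgroup of elements having a nonzero multiple in $\Sha^0$.
A pair $\phi,\psi\in\Sha^\tau$ determines a twist $M^\phi$ and a gerbe $\alpha_\psi$ on it.
Set $D(\phi,\psi)=D^b(M^\phi,\alpha_\psi)$.

\begin{theorem}\label{thm:dp}
For all $\phi,\psi\in\Sha^\tau$ there is a Fourier-Mukai equivalence
\[D(\phi,\psi)\cong D(-\psi,\phi)\]
over $B$.
In case (a), let $\epsilon$ be the $2$-torsion class of the degree $g-1$ Jacobian.
Then $D(\epsilon+u,\epsilon+v)$ depends only on the $\operatorname{SL}_2(\mathbb Z)$-orbit of $(u,v)\in\Sha^\tau\times\Sha^\tau$.
\end{theorem}

Donagi and Pantev \cite{dp} formulated this duality for genus one fibrations, and Ben-Bassat \cite{bb} treated smooth torus fibrations.
Algebraic twists of Beauville-Mukai systems are handled in \cite{adm,hs1}.
For $\psi=0$, Bai \cite[\S5.1]{bai26} constructs the twisted kernel for every $\phi$, and obtains the equivalence for torsion $\phi\in\Sha^0$.
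Our gluing follows the same idea.
We need the non-torsion case in order to extend Theorem \ref{thm:main} across the singular fibers.

\begin{theorem}\label{thm:bundles}
Let $M$ be as in (a) or (b), and let $\phi\in\Sha^0$ be such that $X=M^\phi$ is not projective.
Write $\Phi:D^b(X)\to D^b(M,\alpha_\phi)$ for the equivalence above.
\begin{enumerate}
\item If $F$ is a nonzero vector bundle on $X$, then $\hat F=\Phi(F)[g]$ is a Cohen-Macaulay twisted sheaf with Lagrangian support.
\item Every Cohen-Macaulay $\alpha_\phi$-twisted sheaf of pure dimension $g$ with support finite over $B$ equals $\hat F$ for a unique vector bundle $F$.
\item Under the bijection of Theorem \ref{thm:main}, the rank of a sheaf is the degree of its multisection.
\end{enumerate}
\end{theorem}

\subsection{An application: uniqueness of the dual}
In \cite[Question 1]{bai26}, Bai asks when a generically abelian fibration has a dual over the whole base.
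For the non-projective fibrations just considered, the dual can be recovered without reference to the fibration.

\begin{theorem}\label{thm:unique}
Let $X=M^\phi$ be as in Theorem \ref{thm:bundles}.
Let $Y$ be a smooth projective variety, and let $\beta$ be an analytic gerbe on $Y$ whose class in $H^3(Y;\mathbb Z)$ is torsion.
If there is a Fourier-Mukai equivalence $D^b(X)\cong D^b(Y,\beta)$, then $Y$ is birational to $M$.
\end{theorem}

Our results fall short of an answer to Bai's question in general.
For an arbitrary Lagrangian fibration, the kernel we construct is controlled only over the smooth locus.
This is why Theorem \ref{thm:main} is a statement modulo torsion, and why the other three theorems are confined to cases (a) and (b).

\section{Transcendental gerbes}
All gerbes are $\mathcal O^\times$-gerbes in the analytic topology.
We write $D^b(Y,\beta)$ for the derived category of $\beta$-twisted $\mathcal O_Y$-modules with bounded coherent cohomology.

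\subsection{Supports of twisted sheaves}
Normalize the map
\[\exp:H^2(Y,\mathcal O_Y)\to H^2(Y,\mathcal O_Y^\times)\]
so that its kernel is the image of $H^2(Y;\mathbb Z)$.
\begin{definition}
A gerbe is \emph{transcendental} if its class lies in the image of $\exp$ and has infinite order.
\end{definition}

In this subsection $M$ is a projective hyper-K\"ahler manifold with symplectic form $\sigma$, and $\alpha$ is a transcendental gerbe on $M$.

\begin{proposition}\label{prop:support}
Let $Y$ be a smooth projective variety with a gerbe $\beta$ whose class in $H^3(Y;\mathbb Z)$ is torsion.
Let $Z$ be an irreducible component of the support of an object of $D^b(M\times Y,\alpha\boxtimes\beta)$.
Choose a projective resolution $\tilde Z\to Z$, with projections $p:\tilde Z\to M$ and $q:\tilde Z\to Y$.
Then
\[p^\ast\sigma\in q^\ast H^0(Y,\Omega_Y^2).\]
\end{proposition}
\begin{proof}
Some cohomology sheaf of the object pulls back to a twisted sheaf of rank $r>0$ on $\tilde Z$.
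Its determinant trivializes $(p^\ast\alpha\cdot q^\ast\beta)^r$.
Write $\alpha=\exp(a)$, and $\beta^m=\exp(b)$ for some $m>0$.
There is then a class $\lambda\in H^2(\tilde Z;\mathbb Z)$ with
\begin{equation}\label{eq:integral}
rm\,p^\ast a+r\,q^\ast b=\lambda^{0,2}.
\end{equation}

Let $T\subset H^2(M;\mathbb Q)$ be the transcendental part, which is a simple Hodge structure because $M$ is projective.
Consider the morphism of polarizable Hodge structures
\[p^\ast:T\to V=H^2(\tilde Z;\mathbb Q)/q^\ast H^2(Y;\mathbb Q).\]
Suppose it is nonzero.
Then it is injective and, by semisimplicity, has a retraction $s:V\to T$.
Applying $s$ to \eqref{eq:integral} gives $rm\,a=s(\lambda)^{0,2}$.
Since $s(\lambda)$ is rational, $\alpha$ has finite order, a contradiction.
So $p^\ast T\subset q^\ast H^2(Y;\mathbb Q)$, and we conclude by taking $(2,0)$-parts.
\end{proof}

\begin{corollary}\label{cor:isotropic}
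Every object of $D^b(M,\alpha)$ has isotropic support.
Conversely, every irreducible isotropic subvariety $Z\subset M$ carries an $\alpha$-twisted sheaf of rank one.
\end{corollary}
\begin{proof}
For the first claim, take $Y$ to be a point.
For the second, let $p:\tilde Z\to Z$ be a resolution.
As $p^\ast\bar\sigma=0$, the gerbe $p^\ast\alpha$ is trivial.
It therefore has a twisted line bundle, which we push forward to $Z$.
\end{proof}

\subsection{Gluing over projective space}
For $B=\mathbb P^g$, the exponential sequence gives
\[H^2(B,\mathcal O_B^\times)=0,\qquad H^3(B,\mathcal O_B^\times)\cong H^4(B;\mathbb Z).\]
These two facts will spare us all cocycle verifications.

Let $h:Y\to B$ be a proper holomorphic map, and write $Y_U=h^{-1}(U)$.
For sheaves on $Y_U$, the notation $F\sim F'$ means that $F$ and $F'$ are isomorphic locally over $U$.
A gerbe on $Y$ that is trivialized on each $Y_{U_i}$, for an open cover $(U_i)$ of $B$, has transition line bundles $N_{ij}$ on $Y_{U_{ij}}$.
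A twisted sheaf is then a collection $(F_i)$ with compatible isomorphisms $F_i\cong N_{ij}\otimes F_j$.

\begin{lemma}\label{lem:leray}
Suppose $h_\ast\mathcal O_Y=\mathcal O_B$.
Let $K\subset H^2(Y,\mathcal O_Y^\times)$ be the group of classes that are trivial locally over $B$.
The map
\[K\to H^1(B,R^1h_\ast\mathcal O_Y^\times)\]
given by the transition bundles is injective.
If $\Gamma$ is an abelian group with $\operatorname{Hom}(\Gamma,\mathbb Z)=0$, then every homomorphism from $\Gamma$ to the target factors through $K$.
\end{lemma}
\begin{proof}
Use the exact sequence
\[H^2(B,\mathcal O_B^\times)\to K\to H^1(B,R^1h_\ast\mathcal O_Y^\times)\to H^3(B,\mathcal O_B^\times)\]
of the Leray spectral sequence.
Its first term is zero and its last term is $\mathbb Z$ or zero.
\end{proof}

Suppose the image of a gerbe is represented by a cocycle of line bundles $(L_{ij})$.
After refining the cover and changing the trivializations, we can arrange that $N_{ij}\sim L_{ij}$.
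We always do so.

\begin{lemma}\label{lem:glue}
Let $\gamma$ be a gerbe on $Y$ with transition bundles $N_{ij}$.
Let $F_i$ be coherent sheaves on $Y_{U_i}$ with $h_\ast\underline{\operatorname{End}}(F_i)=\mathcal O_{U_i}$ and $F_i\sim N_{ij}\otimes F_j$.
Then there is a $\gamma$-twisted sheaf $F$ with $F|_{Y_{U_i}}\sim F_i$ for all $i$.
\end{lemma}
\begin{proof}
Assign to $U\subset B$ the groupoid of $\gamma$-twisted sheaves on $Y_U$ that are isomorphic to the $F_i$ locally over $U$.
This is a stack on $B$.
It is locally nonempty, any two of its objects are locally isomorphic, and their automorphism sheaf is $\mathcal O_B^\times$.
So it is a gerbe on $B$, and it has a global object because $H^2(B,\mathcal O_B^\times)=0$.
\end{proof}

\section{The spectral correspondence}
Throughout this section $\pi:X\to B$ is as in Theorem \ref{thm:main}.
We write $f$ for the class of $\pi^\ast\mathcal O(1)$, and $x\cdot y$ for the Beauville-Bogomolov-Fujiki form.

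\subsection{A projective twist and its dual}\label{s:dual}
Through the symplectic form, a holomorphic $1$-form $v$ on $U\subset B$ gives a vertical vector field on $X_U$.
Let $t_v$ be its flow at time one.
These flows define an action of $T^\ast B$ on $X$.
Regluing $X$ by a cocycle in $H^1(B,\Omega_B)=\mathbb C$ gives its degenerate twistor deformations, whose periods are $\sigma_X+cf$ for $c\in\mathbb C$ \cite{markman,ar}.
They are all K\"ahler \cite{sv,abasheva}.

Choose an integral class $x$ with $x\cdot f\ne0$, and let $M$ be the deformation with $(\sigma_X+cf)\cdot x=0$.
Its N\'eron-Severi group contains $x$ and $f$, hence a class of positive square.
So $M$ is projective \cite[Theorem 3.11]{huybasic}.
Reversing the construction, we obtain a cocycle $(v_{ij})$ of $1$-forms and charts
\[c_i:X_{U_i}\xrightarrow{\ \cong\ }M_{U_i},\qquad c_i=t_{v_{ij}}\circ c_j.\]
Translations act trivially on $\operatorname{Pic}^0$, so $P=\operatorname{Pic}^0(M^\circ/B^\circ)$.
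This gives $P$ its algebraic structure.

Let $\mathcal T\to B^\circ$ be the abelian scheme of translations of $M^\circ$.
It is the quotient of $T^\ast B^\circ$ by a Lagrangian lattice, so it has a symplectic form $\sigma_{\mathcal T}$.
With a suitable sign, the difference map $M^\circ\times_BM^\circ\to\mathcal T$ pulls $\sigma_{\mathcal T}$ back to $\operatorname{pr}_1^\ast\sigma-\operatorname{pr}_2^\ast\sigma$, where $\sigma$ is the form on $M$.

An ample line bundle $A_0$ on $M$ defines an isogeny $\lambda:\mathcal T\to P$.
Torsion sections of $\mathcal T$ are Lagrangian, so $\sigma_{\mathcal T}$ descends to a symplectic form $\sigma_P$ on $P$.
It satisfies $[n]^\ast\sigma_P=n\sigma_P$.
This is the form meant in Theorem \ref{thm:main}.

We are free to shrink $B^\circ$.
Let $D\subset M$ be a smooth complete intersection of $g$ very ample divisors, and assume that it is \'etale of degree $N$ over $B^\circ$.
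Define finite \'etale maps
\[\nu:M^\circ\to\mathcal T,\quad m\mapsto\sum_{d\in D_{\pi(m)}}(m-d),\qquad\text{and}\qquad\rho=N\lambda\nu:M^\circ\to P.\]

\begin{lemma}\label{lem:rho}
We have $\rho^\ast\sigma_P=N^2\sigma$.
\end{lemma}
\begin{proof}
The formula for the difference map gives
\[\nu^\ast\sigma_{\mathcal T}=N\sigma-\pi^\ast\operatorname{Tr}_{D/B}(\sigma|_D).\]
The trace is a holomorphic $2$-form on all of $\mathbb P^g$, so it vanishes.
\end{proof}

\subsection{A twisted kernel}
Let $\Lambda^\circ$ be the pullback of the Poincar\'e bundle of $\mathcal T$ along $\nu\times\lambda\nu$.
It is a symmetric line bundle on $M^\circ\times_BM^\circ$.
Put $A=A_0^{N^2}$.
For $b\in B^\circ$, $m\in M_b$, and $a\in\mathcal T_b$, the identity $\nu(t_am)=\nu(m)+Na$ gives
\begin{equation}\label{eq:fiberwise}
\Lambda^\circ|_{M_b\times\{m\}}\cong\rho(m),\qquad
(t_a\times\operatorname{id})^\ast\Lambda^\circ_b\cong\Lambda^\circ_b\otimes\operatorname{pr}_2^\ast(t_a^\ast A\otimes A^{-1}).
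\end{equation}

The map $M\to B$ is equidimensional \cite{matsushita}, hence flat.
So $M\times_BM$ is integral, and its normalization $W$ is equidimensional over $B$.
The action of $T^\ast B$ on the first factor lifts to $W$.
Let $q:W\to M$ be the second projection, and extend $\Lambda^\circ$ to an algebraic reflexive sheaf $\Lambda$ of rank one on $W$.
The following weak theorem of the square holds for any such extension.

\begin{lemma}\label{lem:square}
For a local $1$-form $v$ on $B$, put $L_v=t_v^\ast A\otimes A^{-1}$.
Then
\[(t_v\times\operatorname{id})^\ast\Lambda\sim\Lambda\otimes q^\ast L_v,\qquad L_{v+w}\sim L_v\otimes L_w.\]
\end{lemma}
\begin{proof}
We treat all $v$ at once.
Let $U\subset B$ be a coordinate ball, and consider
\[h:T^\ast U\times_UW_U\cong\mathbb C^g\times W_U\to T^\ast U.\]
On the source, let $\mathcal R$ be the reflexive hull of
\[(t_v\times\operatorname{id})^\ast\Lambda\otimes\Lambda^\vee\otimes q^\ast L_v^{-1},\]
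where $v$ is now the universal covector.
By \eqref{eq:fiberwise}, $\mathcal R$ is trivial on every fiber of $h$ lying over $B^\circ$.

The coherent sheaf $h_\ast\mathcal R$ thus has rank one.
It is reflexive because $h$ is equidimensional with normal source.
So it is a line bundle, and it is trivial because $T^\ast U$ is Stein and contractible.
A generator gives a section of $\mathcal R$ without zeros over $B^\circ$.
The divisor of this section is supported over $U\setminus B^\circ$, so it has the form $\mathbb C^g\times E$ for a Weil divisor $E$ on $W_U$.

On the smooth locus of $\{0\}\times W_U$, the sheaf $\mathcal R$ is trivial by its definition.
Hence $\mathcal O(E)$ is trivial, and so is $\mathcal R$.
Now restrict to the graph of a given $1$-form.
This gives the first isomorphism on the smooth locus of $W_U$, and it extends by reflexivity.

Applying it twice gives $q^\ast L_{v+w}\sim q^\ast(L_v\otimes L_w)$.
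The second claim follows since $q_\ast\mathcal O_W=\mathcal O_M$.
\end{proof}

Thus $v\mapsto L_v$ is a homomorphism $\Omega_B\to R^1\pi_\ast\mathcal O_M^\times$.
By Lemma \ref{lem:leray}, it induces a homomorphism
\[H^1(B,\Omega_B)\to H^2(M,\mathcal O_M^\times).\]
Let $\alpha$ be the image of the cocycle $(v_{ij})$ that defines $X$.

Let $W_X$ be the normalization of $X\times_BM$, with projections $p$ to $X$ and $q$ to $M$.
By Lemmas \ref{lem:square} and \ref{lem:glue}, there is a $q^\ast\alpha$-twisted sheaf $\mathcal Q$ on $W_X$ with
\[\mathcal Q\sim(c_i\times\operatorname{id})^\ast\Lambda\quad\text{over }U_i.\]

\begin{lemma}\label{lem:transcendental}
The gerbe $\alpha$ is transcendental.
\end{lemma}
\begin{proof}
The divisible group $H^1(B,\Omega_B)$ maps trivially to the finitely generated group $H^3(M;\mathbb Z)$.
So $\alpha$ is in the image of $\exp$.

Suppose $\alpha^m$ is trivial for some $m>0$.
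Then $\mathcal Q^{\otimes m}$ can be regarded as an untwisted sheaf.
Fix $b\in B^\circ$.
Over $b$, this sheaf is $(\Lambda_b^\circ)^m\otimes q^\ast E$ for some line bundle $E$ on $M_b$.
Choose $k$ so that $E\otimes A^k$ is ample on $M_b$, and form the line bundle
\[\mathcal D=\det\mathbf Rp_\ast(\mathcal Q^{\otimes m}\otimes q^\ast A^k)\]
on $X$.
On $X_b$, the pushforward is the pullback along a finite map of the Mukai transform of $E\otimes A^k$.
Therefore $\mathcal D|_{X_b}$ is anti-ample \cite[Proposition 3.11]{mukai}.

In particular $\int_Xc_1(\mathcal D)^gf^g\ne0$.
Since $f\cdot f=0$, the Fujiki relation gives $c_1(\mathcal D)\cdot f\ne0$.
So $c_1(\mathcal D)+lf$ has positive square for some $l\in\mathbb Z$.
Then $X$ is projective, contrary to our assumption.
\end{proof}

\subsection{Proof of the main theorem}
We use the following facts about an abelian variety \cite[\S\S2--3]{mukai}.
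Up to shift, the Mukai transform identifies homogeneous bundles with sheaves of finite length on the dual, and takes $L\in\operatorname{Pic}^0$ to the skyscraper at $L^{-1}$.
In particular, a homogeneous bundle is a direct sum of bundles $L\otimes U_L$ with $U_L$ unipotent.
We say that $L$ \emph{occurs} if $U_L\ne0$.
In that case $L$ is both a subs heaf and a quotient of the bundle.

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) Consider
\[G=\mathbf Rq_\ast(\mathbf Lp^\ast F\otimes^{\mathbf L}\mathcal Q).\]
Since $F$ is perfect, this is an object of $D^b(M,\alpha)$.
Its support is isotropic by Corollary \ref{cor:isotropic} and Lemma \ref{lem:transcendental}, so it has dimension at most $g$.
Hence it meets a general fiber in finitely many points, and its components that dominate $B$ are Lagrangian.
Let $Z'$ be the union of these components.

For general $b$, the sheaf $F$ is flat over $B$ along $X_b$.
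By base change and \eqref{eq:fiberwise}, the derived restriction of $G$ to $M_b$ is, up to a line bundle, the pullback along $\rho_b$ of the Mukai transform of $F_b=F|_{X_b}$.
Since $\rho_b$ is finite and surjective, this transform has finite support.
Transforming its cohomology sheaves back shows that $F_b$ is homogeneous.
The line bundles occurring in $F_b$ are the points of $-\rho(Z'_b)$.

So $\Sigma(F)=-\rho(Z'\cap M^\circ)$.
This is algebraic, and it is Lagrangian by Lemma \ref{lem:rho}.

(2) By part (1), a torsion sheaf vanishes on the general fiber.
Also, $\Sigma$ of the middle term of a short exact sequence is the union of $\Sigma$ of the outer terms.
Hence $\Sigma(F)$ depends only on the generic isomorphism class of $F$, and it is nonempty when $F$ has positive rank.

\emph{Existence.}
Let $Z\subset P$ be a Lagrangian multisection.
Let $Z'\subset M$ be the closure of an irreducible component of $\rho^{-1}(-Z)$.
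It is Lagrangian, so Corollary \ref{cor:isotropic} provides an $\alpha$-twisted sheaf $G$ of rank one on it.
The twists cancel in
\[F_Z=p_\ast(q^\ast G\otimes\mathcal Q^\vee),\]
which is therefore an ordinary coherent sheaf on $X$.
For general $b$, its restriction to $X_b$ is $\bigoplus_{m\in Z'_b}\rho(m)^{-1}$.
So $\Sigma(F_Z)=Z$.

Choose a subsheaf of minimal positive rank in the torsion-free quotient of $F_Z$.
It is irreducible.
Its spectral cover is a nonempty union of multisections contained in $Z$, so it equals $Z$.

\emph{Uniqueness.}
Let $F$ and $F'$ be irreducible sheaves whose spectral covers share a component.
For general $b$, some line bundle occurs in both $F_b$ and $F'_b$, so $\operatorname{Hom}(F_b,F'_b)\ne0$.
The coherent sheaf $\pi_\ast\underline{\operatorname{Hom}}(F,F')$ on $\mathbb P^g$ therefore has positive rank.
For large $k$ we obtain a nonzero morphism
\[F\otimes\pi^\ast\mathcal O(-k)\to F'.\]
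By irreducibility it is injective with torsion cokernel.
Its source is generically isomorphic to $F$, so $F$ and $F'$ are generically isomorphic.

Finally, let $F$ be any irreducible sheaf, and let $Z$ be a component of $\Sigma(F)$.
By the two previous steps, $F$ is generically isomorphic to an irreducible sheaf with spectral cover $Z$.
So $\Sigma(F)=Z$.
The map in part (2) is thus well defined and bijective.
\end{proof}

\begin{example}
The structure sheaf corresponds to the zero section, and the other components of $P[n]$ give further irreducible sheaves.

Suppose $X$ is a twist of a Beauville-Mukai system as in (a).
For an integral curve $R\subset S$, the pairs $(x,C)\in R\times|H|$ with $x\in C$ form a $\mathbb P^{g-1}$-bundle over $R$.
Its resolution has no holomorphic $2$-forms.
So the rational map
\[(x,C)\mapsto\mathcal O_C((2g-2)x)\otimes\omega_C^{-1}\]
parametrizes a Lagrangian multisection.
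In this way every integral curve on $S$ determines an irreducible sheaf on $X$.
\end{example}

\section{Duality across the singular fibers}
\subsection{Twisting both sides}
From now on $\pi:M\to B$ is one of the fibrations (a), (b) of \S\ref{s:intro3}.
It contains as an open subset a smooth commutative $B$-group scheme $J$ with connected fibers, whose group law extends to an action $\mu$ on $M$.
There is a coherent sheaf $\mathcal P$ on $M\times_BM$ with the following properties.
\begin{itemize}
\item[(P1)] It is maximal Cohen-Macaulay, symmetric, trivial along the zero section, and invertible on $J\times_BM$.
\item[(P2)] On $J\times_BM\times_BM$ we have $(\mu\times\operatorname{id})^\ast\mathcal P\cong\operatorname{pr}_{13}^\ast\mathcal P\otimes\operatorname{pr}_{23}^\ast\mathcal P$.
\item[(P3)] It is the kernel of an autoequivalence of $D^b(M)$.
\end{itemize}
These are proved in \cite{arinkin} and \cite{bai25}; see also \cite[\S2.1, \S5.1]{bai26}.

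By (P1), $\mathcal P$ is flat over both factors.
The same holds for $\mathcal P^\vee$, which is again maximal Cohen-Macaulay because $M\times_BM$ is a local complete intersection.
By Grothendieck duality, the inverse kernel is $\mathcal P^\vee[g]$ tensored with a line bundle from $B$.
Composing with it identifies the endomorphisms of $\mathcal P$ over an open set of $B$ with those of $\mathcal O_\Delta$.
So $\underline{\operatorname{End}}(\mathcal P)$ pushes forward to $\mathcal O_B$.

Let $\mathcal J$ be the sheaf of holomorphic sections of $J$, so that $\Sha=H^1(B,\mathcal J)$.
For a local section $a$, let $t_a$ be the translation and put $L_a=\mathcal P|_{a\times_BM}$.
Restricting (P2) to sections and using symmetry gives
\begin{equation}\label{eq:square}
L_{a+b}\sim L_a\otimes L_b,\quad t_b^\ast L_a\sim L_a,\quad (t_a\times t_b)^\ast\mathcal P\sim\mathcal P\otimes(L_b\boxtimes L_a).
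\end{equation}

A class $\phi=(a_{ij})\in\Sha$ defines $M^\phi$, with charts satisfying $c_i=t_{a_{ij}}\circ c_j$.
By \eqref{eq:square}, the rule $b\mapsto c_i^\ast L_b$ is a homomorphism $\mathcal J\to R^1\pi_\ast\mathcal O_{M^\phi}^\times$ that does not depend on $i$.
The group $\Sha^\tau$ is an extension of a torsion group by a divisible group, so $\operatorname{Hom}(\Sha^\tau,\mathbb Z)=0$.
Lemma \ref{lem:leray} therefore gives a homomorphism
\[\Sha^\tau\to H^2(M^\phi,\mathcal O^\times),\qquad\psi\mapsto\alpha_\psi.\]

\begin{proposition}\label{prop:swap}
For $\phi,\psi\in\Sha^\tau$, there is an $(\alpha_\psi\boxtimes\alpha_\phi)$-twisted sheaf $\mathcal K$ on $M^\phi\times_BM^\psi$ that is isomorphic to $\mathcal P$ locally over $B$.
It induces an equivalence $D(\phi,-\psi)\cong D(\psi,\phi)$.
\end{proposition}
\begin{proof}
Write $\psi=(b_{ij})$, and let $c_i'$ be the charts of $M^\psi$.
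By \eqref{eq:square}, the sheaves $\mathcal P_i=(c_i\times c_i')^\ast\mathcal P$ satisfy
\[\mathcal P_i\sim(L_{b_{ij}}\boxtimes L_{a_{ij}})\otimes\mathcal P_j.\]
Lemma \ref{lem:glue} gives $\mathcal K$.

The two convolutions of $\mathcal K$ with $\mathcal K^\vee[g]$ can be computed locally over $B$.
By relative GAGA, they agree there with the analytifications of the corresponding convolutions for $\mathcal P$.
So each is a line bundle on the diagonal, where the twists cancel.
Both compositions of the two transforms are therefore equivalences.
\end{proof}

\subsection{The theta bundle}
We now work in case (a).
Let $\mathcal C\to B$ be the universal curve, and let $\mathcal F$ be a universal sheaf on $\mathcal C\times_BM$, chosen locally over $B$.
For a line bundle $N$ on $\mathcal C_U$, let $\delta(N)$ be the determinant of the cohomology of $\mathcal F\otimes N$ along the curves.
This is a line bundle on $M_U$.
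If $N_a$ represents a section $a$ of $J$, then Arinkin's definition of $\mathcal P$ reads
\[L_a\sim\delta(N_a)\otimes\delta(\mathcal O)^{-1}.\]

Choose local sections $s_i$ of $\mathcal C\to B$ through smooth points of the fibers.
Put $N_i=\mathcal O((g-1)s_i)$ and $\Theta_i=\delta(N_i)$.
The class $\epsilon$ is represented by $e_{ij}=[N_i\otimes N_j^{-1}]$.
The cochain $[N_i^2\otimes\omega_{\mathcal C/B}^{-1}]$ shows that $2\epsilon=0$.

\begin{lemma}\label{lem:theta}
For $\phi\in\Sha^\tau$, the gerbe $\alpha_{\phi+\epsilon}$ on $M^\phi$ is trivial.
\end{lemma}
\begin{proof}
The sheaves $\mathcal F\otimes N_i$ have Euler characteristic zero on the curves.
So $\Theta_i$ is independent of the choice of $\mathcal F$, and $t_a^\ast\Theta_i\sim\delta(N_a\otimes N_i)$.

For any $N$ we have $\delta(N(s_i))\sim\delta(N)\otimes s_i^\ast\mathcal F$.
Hence
\[t_a^\ast\Theta_i\otimes\Theta_i^{-1}\sim\delta(N_a)\otimes\delta(\mathcal O)^{-1}\sim L_a.\]
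Also $\Theta_i\sim t_{e_{ij}}^\ast\Theta_j$.
On $M^\phi$ these formulas give
\[c_i^\ast\Theta_i\sim L_{a_{ij}+e_{ij}}\otimes c_j^\ast\Theta_j.\]
Thus $\alpha_{\phi+\epsilon}$ has trivial image in $H^1(B,R^1\pi_\ast\mathcal O^\times)$, and Lemma \ref{lem:leray} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dp}]
The first assertion is Proposition \ref{prop:swap} with $\psi$ replaced by $-\psi$.
Write $(\phi,\psi)=(\epsilon+u,\epsilon+v)$.
Since $2\epsilon=0$, this equivalence realizes the substitution $(u,v)\mapsto(-v,u)$.
Lemma \ref{lem:theta} gives $D(\phi,\psi)\cong D(\phi,\psi+\phi+\epsilon)$, which realizes $(u,v)\mapsto(u,u+v)$.
These two substitutions generate $\operatorname{SL}_2(\mathbb Z)$.
\end{proof}

\subsection{Vector bundles}
We return to both cases (a) and (b).
Let $\phi\in\Sha^0$ be such that $X=M^\phi$ is not projective, and write $\alpha=\alpha_\phi$ for the gerbe on $M$.
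Let $\mathcal K$ be the kernel on $X\times_BM$ obtained by taking $\psi=0$, and denote the projections by $p$ and $q$.

On a smooth fiber, $\mathcal P$ is a normalized line bundle inducing an equivalence.
So it is the Poincar\'e bundle for an isomorphism $M^\circ\cong P$.
The proof of Lemma \ref{lem:transcendental}, with $\mathcal K$ in place of $\mathcal Q$, then shows that $\alpha$ is transcendental.

\begin{proof}[Proof of Theorem \ref{thm:bundles}]
(1) The sheaf $p^\ast F\otimes\mathcal K$ is flat over $M$, and the fibers of $q$ have dimension $g$.
So at each point $m\in M$, the stalk of $\Phi(F)$ is represented by a complex of finite free $\mathcal O_{M,m}$-modules in degrees $0,\ldots,g$.
By Corollary \ref{cor:isotropic}, its cohomology is supported in codimension at least $g$.

Suppose there is cohomology in some degree less than $g$.
Localize at a minimal prime of the support of $\bigoplus_{i<g}H^i$.
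The resulting regular local ring has depth at least $g$, and these cohomology modules become of finite length.
The acyclicity lemma \cite[Lemme 1.8]{ps} forces them to vanish, a contradiction.

Hence $\hat F$ is a sheaf of projective dimension at most $g$, supported in codimension at least $g$.
By the Auslander-Buchsbaum formula, it is Cohen-Macaulay of pure dimension $g$.
Its support is isotropic, so it is Lagrangian.

(2) Let $G$ be such a sheaf.
Up to a line bundle from $B$, we have
\[\Phi^{-1}(G)[-g]=\mathbf Rp_\ast(\mathcal K^\vee\otimes q^\ast G).\]
The sheaf $\mathcal K^\vee$ is flat over $M$, with Cohen-Macaulay fibers of dimension $g$.
So $\mathcal K^\vee\otimes q^\ast G$ is Cohen-Macaulay of dimension $2g$.
Its support is finite over $X$.
Its pushforward is thus a maximal Cohen-Macaulay sheaf on the manifold $X$, that is, a vector bundle.
Uniqueness holds because $\Phi$ is an equivalence.

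(3) The isomorphism $M^\circ\cong P$ takes $\sigma$ to a constant multiple of $\sigma_P$.
Indeed, by Lemma \ref{lem:rho} the pullback of $\sigma_P$ to $M^\circ$ becomes a multiple of $\sigma$ after a further pullback along a dominant rational self-map of $M$.
Taking the trace shows that it extends holomorphically to $M$.

We may therefore carry out the existence step of Theorem \ref{thm:main} with $\mathcal K$ in place of $\mathcal Q$, and with this isomorphism in place of $\rho$.
The resulting sheaf $F_Z$ has rank $\deg(Z/B)$.
Any sheaf with spectral cover $Z$ has at least this rank, so the torsion-free quotient of $F_Z$ is irreducible.
\end{proof}

\subsection{Recovering the dual}
\begin{proof}[Proof of Theorem \ref{thm:unique}]
Composing with $\Phi^{-1}$ gives a Fourier-Mukai equivalence
\[\Psi:D^b(M,\alpha)\to D^b(Y,\beta),\]
whose kernel $\mathcal E$ is twisted by $\alpha^{-1}\boxtimes\beta$.

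Local Hom complexes between objects with the same twist are untwisted, so Serre duality holds in both categories.
The Serre functor of the first is $[2g]$, and hence so is that of the second.
Applying it to a skyscraper sheaf gives $\dim Y=2g$.

The support of $\Psi(\mathcal O_m)$ is the fiber of $\operatorname{Supp}\mathcal E$ over $m\in M$, and it is never empty.
Let $Z$ be any component of $\operatorname{Supp}\mathcal E$ that dominates $M$, with projections $p$ and $q$.
Proposition \ref{prop:support} gives a $2$-form $\tau$ on $Y$ with $p^\ast\sigma=q^\ast\tau$ on a resolution of $Z$.

At a general point of $Z$, the map $dp$ is surjective.
Since $\sigma$ is nondegenerate,
\[\ker dq\subset\ker(q^\ast\tau)=\ker(p^\ast\sigma)=\ker dp.\]
But $(dp,dq)$ is injective, so $dq$ is injective.
Thus $\dim Z\le2g$, and $Z$ is generically finite over $M$.

It follows that $\Psi(\mathcal O_m)$ has finite support for general $m$.
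This object has only scalar endomorphisms and no negative self-extensions.
So it is a shift of a skyscraper sheaf $\mathcal O_{y(m)}$, by the local argument of \cite[Lemma 4.5]{huyfm}.
Skyscrapers at distinct points are orthogonal, so $m\mapsto y(m)$ is injective.
Hence $Z$ is generically one-to-one over both $M$ and $Y$, and it is the graph of a birational map.
\end{proof}

\end{document}
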